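# Detecting p-solvability from pairs of conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolfi, Guralnick, Herzog and Praeger proved that a finite group is solvable if any two of its elements of prime power order have conjugates generating a solvable subgroup. We prove this one prime at a time. For every prime $p\ge5$, a finite group $G$ is $p$-solvable if and only if, for every $p$-element $x$ and every element $y$ of prime power order, $\langle x,y^g\rangle$ is solvable for some $g\in G$. This fails for $p=2$ and $p=3$, and we determine all simple exceptions. It follows that in the original criterion one need only test pairs in which $x$ is a $2$-, $3$- or $5$-element. The set $\{2,3,5\}$ is the unique minimal finite set of primes with this property.

## 1. Introduction

All groups are finite unless stated otherwise, and "simple" means nonabelian simple.

### Previous results

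Dolfi, Guralnick, Herzog and Praeger [DGHP, Theorem A] strengthened Thompson's two-generator criterion as follows:

> $G$ is solvable if and only if, for all $x,y\in G$ of prime power order, $\langle x,y^g\rangle$ is solvable for some $g\in G$.

Using work of Guralnick and Malle [GM], they obtained an analogous criterion for every class of groups closed under subgroups, quotients and extensions [DGHP, Theorem C]. This covers $p$-solvable groups, but it requires testing *all* pairs of elements. It rests on invariable generation of simple groups by two elements [GM, KLS], and there the orders of the generators cannot be restricted freely. Guralnick, Shareshian and Woodroofe [GSW] recently disproved the conjecture of [DGHP] on invariable generation by elements of prime order.

Several related criteria have different hypotheses.

* Guest and Levy [GL] characterise the solvable radical by elements of prime power order. Their conditions involve all conjugates of an element rather than one.
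* Tong-Viet [TV] shows that $G$ is solvable if, for elements of coprime prime power orders, the solvability of $\langle x,y^g\rangle$ does not depend on $g$.
* Guralnick and Tiep [GT] characterise solvability, and $p$-solvability for odd $p$, by the absence of certain triples with product $1$. The primes $2,3,5$ play a special role in their work too.
* Tyutyanov and Kniahina [TK] show that, for $p\ge5$, a group having Hall $\{p,r\}$-subgroups for all primes $r$ is $p$-solvable.

### New results

For a prime $p$, consider the following conditions on $G$.

* $(H_p)$: for every $p$-element $x$ and every $y$ of prime power order, $\langle x,y^g\rangle$ is solvable for some $g\in G$.
* $(H_p^*)$: for every $p$-element $x$ and every $y$ of prime power order, $\langle x,y^\alpha\rangle$ is $p$-solvable for some $\alpha\in\operatorname{Aut}(G)$.

Clearly $(H_p)$ implies $(H_p^*)$. Theorem A of [DGHP] assumes $(H_p)$ for all $p$ simultaneously.

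**Theorem 1.** *Let $p\ge5$ be a prime. Then $G$ is $p$-solvable if and only if it satisfies $(H_p)$, and if and only if it satisfies $(H_p^*)$.*

Every simple group has order divisible by a prime $p\ge5$, so Theorem 1 implies [DGHP, Theorem A]. By Sylow's theorem it also implies the theorem of [TK].

Put $\mathcal E_p=\varnothing$ for $p\ge5$, and define two lists of simple groups.

* $\mathcal E_2$ consists of $L_2(2^f)$ with $f\ge2$; $L_2(3^f)$ with $f\ge3$ odd; $L_2(q)$ with $q\equiv5\pmod 8$; ${}^2B_2(q)$ with $q\ge8$; ${}^2G_2(q)$ with $q\ge27$; $U_4(2)$; and $J_1$.
* $\mathcal E_3$ consists of $L_3(2^f)$ with $\gcd(f,6)=1$; $U_3(q)$ with $q\equiv4,7\pmod9$; and ${}^2F_4(2)'$.

**Theorem 2.** *Let $p\in\{2,3\}$. If $G$ satisfies $(H_p^*)$, then every nonabelian composition factor of $G$ of order divisible by $p$ lies in $\mathcal E_p$. Conversely, every group in $\mathcal E_p$ satisfies $(H_p)$.*

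**Theorem 3.** *A group is solvable if and only if it satisfies $(H_2)$, $(H_3)$ and $(H_5)$. For a finite set $\pi$ of primes, the conditions $(H_p)$, $p\in\pi$, together imply solvability if and only if $\pi\supseteq\{2,3,5\}$.*

These results come from a theorem on simple groups. Let $S$ be simple and let $p\ne r$ be primes. A $p$-element $x$ and an $r$-element $y$ of $S$ are **separated** if no $\{p,r\}$-subgroup contains both $x$ and an $\operatorname{Aut}(S)$-conjugate of $y$. This relation is symmetric. We say that $p$ is **detected** in $S$ if some $p$-element belongs to a separated pair. Thus a separated pair detects both of its primes.

**Theorem 4.** *A prime divisor $p$ of the order of a simple group $S$ is detected in $S$ if and only if $S\notin\mathcal E_p$.*

In [DGHP, Theorem B] both primes are chosen to suit $S$. In Theorem 4 one prime is prescribed, and we choose suitable classes of elements.

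Following [DGHP], we use cyclic Sylow subgroups for primitive prime divisors, and a diagonal reduction to simple groups. The proof depends on the classification of finite simple groups and on published information about them. It requires no new computer calculation. Sections 2–8 prove Theorem 4, and Section 9 deduces the other theorems.

**Notation.** We write $\operatorname{ord}_r(a)$ for the order of $a$ modulo $r$, $m_p$ for the $p$-part of $m$, and $\varphi$ for Euler's function. For groups of Lie type, $q$ is a power of the prime $\ell$. A sign $\epsilon=\pm1$ distinguishes linear from unitary groups, and $E_6$ from ${}^2E_6$. If $y\ne1$ is an $r$-element, then $Y$ always denotes the subgroup of order $r$ in $\langle y\rangle$.

## 2. Three lemmas

Let $p\neq r$ be primes. Call a nontrivial $r$-element $y\in G$ **$p$-rigid** if $Y$ centralises every $p$-subgroup of $G$ normalised by $y$.

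The first lemma is a variant of [DGHP, Lemma 3.2].

**Lemma 2.1.** *Let $|G|_p=p^a$ and $|G|_r=r^b$. If $\operatorname{ord}_r(p)>a$, then elements of order $r$ are $p$-rigid. If also $\operatorname{ord}_p(r)>b$ and $G$ has no element of order $pr$, then $G$ has no $\{p,r\}$-subgroup of order divisible by $pr$.*

*Proof.* The first assertion follows from coprime action on the Frattini quotient, since $r\nmid|GL_a(p)|$. For the second, such a subgroup would be solvable. Apply the first assertion, or its counterpart with $p$ and $r$ interchanged, to a minimal normal subgroup. ∎

**Lemma 2.2.** *Let $G$ be quasisimple, with cyclic Sylow $r$-subgroups and $r\nmid|Z(G)|$. Let $p\ne r$ divide $|G|$, and let $y$ be a $p$-rigid $r$-element.*

(a) *Every $\{p,r\}$-subgroup containing $y$ lies in $N_G(Y)$.*

(b) *If a $p$-element $x$ has no conjugate in $N_G(Y)$, then the images of $x$ and $y$ in $G/Z(G)$ are separated.*

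(c) *Suppose that $p\nmid|C_G(Y)|$, and put $k=|N_G(Y):C_G(Y)|$. Such an $x$ exists if $p\nmid k$, if $G$ has an element of order $pk_p$, or if $G$ has at least two classes of subgroups of order $p$.*

*Proof.* (a) Let $H$ be such a subgroup and put $P=O_p(H)$. Since $H$ is solvable, $O_r(H/P)\ne1$. This group is cyclic and lies in every Sylow $r$-subgroup of $H/P$, so its subgroup of order $r$ is $YP/P$. Hence $YP=Y\times P$ is normal in $H$, and so is $Y$.

(b) The preimage of a $\{p,r\}$-subgroup of $G/Z(G)$ has a normal Hall $\{p,r\}$-subgroup. So if the images are not separated, some $\{p,r\}$-subgroup of $G$ contains $x$ and an element of order $|y|$. All cyclic subgroups of order $|y|$ are conjugate, so this contradicts (a).

(c) The Sylow $p$-subgroups of $N_G(Y)$ are cyclic of order $k_p$. ∎

**Lemma 2.3.** *Let $K$ be an algebraically closed field of characteristic different from $p$, and let $r\ne p$ be an odd prime. Suppose that a nontrivial $r$-element $y\in GL_n(K)$ normalises a finite $p$-subgroup $P$ which $Y$ does not centralise. Then:*

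(a) *$\varphi(|y|)\le n$;*

(b) *if $|y|=r$, then $r\le n$, unless $p=2$ and $n=r-1$ is a power of $2$;*

(c) *if $|y|=r$, $p$ is odd and $K^n$ is a self-dual $P$-module, then $2r\le n+1$.*

*Proof.* By the Hall–Higman reduction [Go, Theorems 5.3.7 and 5.3.8], we may assume that:

* $P$ is elementary abelian, or $P'=\Phi(P)=Z(P)$ is elementary abelian;
* $\langle y\rangle$ acts faithfully and irreducibly on $P/\Phi(P)$;
* $Y$ centralises $\Phi(P)$.

In particular, every nontrivial power of $y$ is fixed-point-free on $P/\Phi(P)$.

Suppose that $P$ is abelian. The number of distinct nontrivial characters of $P$ occurring in $K^n$ is then a positive multiple of $|y|$. In case (c) it is also even, since the characters occur in inverse pairs. All three assertions follow.

Otherwise, let $\lambda$ be a nontrivial character of $Z(P)$ occurring in $K^n$, and let $D\ge Y$ be its stabiliser in $\langle y\rangle$. The alternating form $\lambda([u,v])$ on $P/Z(P)$ is $D$-invariant and has rank $2a>0$. Every irreducible $P$-module lying over $\lambda$ has dimension $p^a$. The group $D$ acts fixed-point-freely on the nondegenerate quotient, which has order $p^{2a}$. As $r$ is odd, $|D|$ divides $p^a-1$ or $p^a+1$. Therefore
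$$n\ge \frac{|y|}{|D|}\,p^a\ge |y|\Bigl(1-\frac1{|D|}\Bigr)\ge\varphi(|y|).$$
If $|y|=r$, then $r\mid p^a\pm1$ with $p^a\le n$. For odd $p$ this gives $2r\le n+1$. For $p=2$ and $r>n$ it gives $r-1=2^a=n$. ∎

To prove rigidity in a simple group, we may apply Lemma 2.3 in a central extension with centre of order prime to $r$. In defining characteristic we use the Borel–Tits theorem [GLS, Theorem 3.1.3] instead: an element lying in no proper parabolic subgroup normalises no nontrivial $\ell$-subgroup.

## 3. The groups $L_2(q)$

Let $S=L_2(q)$ with $q\ge4$. Put $a=(q-1)/\gcd(2,q-1)$ and $b=(q+1)/\gcd(2,q-1)$. By Dickson's theorem [Hu, II.8.27], a solvable subgroup lies in a Borel subgroup (of order $qa$), lies in a dihedral group of order $2a$ or $2b$, or is isomorphic to $A_4$ or $S_4$.

**Odd primes.** If $s\mid b$ and $t\mid qa$ are odd primes, then no solvable subgroup has order divisible by $st$. Since $qa$ has an odd prime divisor, all odd primes are detected unless $b$ is a power of $2$.

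In that case $q\ge7$ is a Mersenne prime. A solvable subgroup containing an element of order $b$ is a $2$-group, or is $S_4$ with $q=7$. So all odd primes are detected, except possibly $3$ in $L_2(7)\cong L_3(2)\in\mathcal E_3$.

**The prime $2$.** Suppose that $S\notin\mathcal E_2$. If $q\equiv3\pmod4$, then $\ell\ge7$, and no solvable subgroup has order divisible by $2\ell$.

Otherwise $q\equiv1\pmod8$. The odd number $b\geq5$ has a prime power divisor at least $5$. Let $y$ have this order. Every solvable subgroup containing an element of order $|y|$ lies in a dihedral group of order $2b$. Hence $y$ is separated from the elements of order $4$.

## 4. Alternating groups

The groups $A_5$ and $A_6$ were treated in Section 3. Let $S=A_n$ with $n\ge7$, and let $r$ be the largest prime at most $n$. Then $r>n/2$, so every element of order $r$ is an $r$-cycle. For $n\ge11$ we have
$$2(n-r)<r-1. \tag{1}$$
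Indeed, Nagura's theorem [Na] gives $r>5n/6$ for $n\ge30$, and the smaller cases are immediate.

Let $p<r$ be prime, and let $H$ be a $\{p,r\}$-subgroup containing an $r$-cycle $y$. Let $\Delta$ be the $H$-orbit containing the support of $y$. As $r>|\Delta|/2$, the solvable group $H^\Delta$ is primitive, hence affine. So $|\Delta|=r$ or $|\Delta|=p^a$. In the second case $y$ fixes $p^c$ points of $\Delta$ for some $c$, and $r=p^a-p^c$ forces $p=2$ and $|\Delta|=r+1$.

A solvable transitive group of degree $r$ lies in $AGL_1(r)$. Applying this to $H^\Delta$, or to its point stabilisers, gives the following.

> Every nonidentity element of $H^\Delta$ moves at least $r-1$ points. If $p$ is odd, then $|\Delta|=r$, and $p$ can divide $|H^\Delta|$ only if $p\mid r-1$.

Put $p^*=p$ for odd $p$, and $p^*=4$ for $p=2$. Let $m$ be the least multiple of $p^*$ exceeding $n-r$. Then $m\le n-r+p^*\le n$. Choose $x\in A_n$ of order $p$ moving exactly $m$ points.

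If $x\in H$, then $x$ acts nontrivially on $\Delta$, so $p\mid r-1$ and $m\ge r-1$. For $n\ge11$ this contradicts (1), because then $p^*\le(r-1)/2$. For $7\le n\le10$ it forces $(n,p)=(10,3)$. In that case take $x$ to be a $9$-cycle instead, which leaves no $7$-set invariant.

Thus every prime $p<r$ is detected, and by symmetry so is $r$.

## 5. Classical groups

Let $S=G/Z(G)$, where $G$ is a quasisimple group in the table below. Its natural module $V$ has dimension $n$ over $F$, where $F=\mathbb F_{q^2}$ for unitary groups and $F=\mathbb F_q$ otherwise.

| $G$ | $e$ |
|---|---|
| $SL_n(q)$, $n\ge3$; $SU_n(q)$, $n\ge3$ odd; $Sp_n(q)$, $n\ge4$; $\Omega_n^-(q)$, $n\ge8$ | $n$ |
| $SU_n(q)$, $n\ge4$ even; $\Omega_n(q)$, $n\ge7$, $nq$ odd | $n-1$ |
| $\Omega_n^+(q)$, $n\ge8$ | $n-2$ |

We postpone $L_6(2)$, $Sp_6(2)$ and $\Omega_8^+(2)$ to Section 7, and we treat $U_4(2)$ as $PSp_4(3)$.

Let $R$ be the set of primes $r$ with $\operatorname{ord}_r(q)=e$, or with $\operatorname{ord}_r(q)=2e$ in the unitary case. By Zsigmondy's theorem [Zs], $R\ne\varnothing$. Let $r\in R$ and let $Y\le G$ have order $r$. We use the following standard facts.

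* The Sylow $r$-subgroups are cyclic, since $e>n/2$. Also $r\nmid|Z(G)|$.
* $V=U\oplus U_0$, where $U=[V,Y]$ is irreducible of dimension $e$, and $U_0=C_V(Y)$ is zero or anisotropic. Hence $Y$ lies in no proper parabolic subgroup.
* The centraliser of $Y$ in the full linear or isometry group of $U$ is cyclic. Its order is $q^e-\epsilon$ in the linear and unitary cases, and $q^{e/2}+1$ otherwise.

Identify $U$ with the extension of $F$ of degree $e$. Then $N_G(Y)$ acts on $U$ by maps $u\mapsto cu^\sigma$, with $\sigma$ in the Galois group. If $g\in N_G(Y)$ acts on $U$ with prime power order $t>1$, then one of the following holds.

**(I)** The subgroup of prime order in $\langle g|_U\rangle$ centralises $Y$, and $\dim[U,g]=e$.

**(II)** $t\mid e$ and $\dim[U,g]=e(1-1/t)$.

Indeed, if $|\sigma|<t$, then a power of $g$ acts as a multiplication by some $c'\neq1$, which gives (I). If $|\sigma|=t$, then Hilbert's Theorem 90 gives (II). Note also that if $g\in N_G(Y)$ is trivial on $U$, then $[V,g]\le U_0$.

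### 5.1. The prime $\ell$ and the primes in $R$

An element of order $r\in R$ is $\ell$-rigid by the Borel–Tits theorem. Let $x$ be a long root element. Then $\dim[V,x]$ is $2$ in the orthogonal case and $1$ otherwise, so it is less than $e/2$. Moreover, $[V,x]$ is totally singular when there is a form, so $[V,x]\not\le U_0$. By (I) and (II), $x$ normalises no conjugate of $Y$. Lemma 2.2 now shows that $\ell$ and all primes in $R$ are detected.

### 5.2. The prime $2$, for odd $q$

We exclude $PSp_4(3)\in\mathcal E_2$. Let $x$ have order $4$ in a long root subgroup $SL_2(q)$. Then $\dim[V,x]=\dim[V,x^2]=m$, where $m=4$ in the orthogonal case and $m=2$ otherwise.

Suppose that $x$ normalises $Y$. As $m>\dim U_0$, it acts on $U$ with order $4$. So either $m\ge e$, or $4\mid e$ and $m\ge3e/4$. Both are impossible, since $e\ge3$, and $e\ge6$ in the orthogonal case. It therefore suffices to find a $2$-rigid $r$-element with $r\in R$.

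In the unitary case $r\ge2e+1$, and Lemma 2.3(a) applies. In the other cases we use Feit's theorem on large Zsigmondy primes [Fe]. For odd $q$ and $e\ge3$ it gives $r\in R$ with $r\ge2e+1$ or $r^2\mid q^e-1$, unless $(q,e)$ is $(3,4)$, $(3,6)$ or $(5,6)$. Outside these cases $G$ has an $r$-element $y$ with $\varphi(|y|)\ge2e>n$, and $y$ is $2$-rigid. If $n=e=6$ and $q\in\{3,5\}$, an element of order $7$ is $2$-rigid by Lemma 2.3(b).

There remain $SL_4(3)$, and $\Omega_7(q)$ and $\Omega_8^+(q)$ with $q\in\{3,5\}$. Here take $y$ of order $q^2+q+1\in\{13,31\}$ instead. It generates a Sylow subgroup and is $2$-rigid by Lemma 2.3(a). Its eigenvalues show that $|N_G(\langle y\rangle):C_G(y)|$ divides $6$. So if $x$ normalises $\langle y\rangle$, then $x^2$ centralises $y$ and acts as $\pm1$ on $[V,y]$. This space has dimension $3$ and codimension $1$ in the linear case. It has dimension $6$ and codimension at most $2$ in the orthogonal cases. Either way this contradicts $\dim[V,x^2]=m$, and Lemma 2.2 applies.

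### 5.3. Odd primes $p\notin R\cup\{\ell\}$

Let $y$ have order $r\in R$. If $G$ is not orthogonal, then $r>n$. If $G$ is orthogonal, then $2r\ge2n-2>n+1$. So $y$ is $p$-rigid by Lemma 2.3.

Choose $x$ of order $p$, acting nontrivially only on a natural direct or orthogonal summand, with $m=\dim[V,x]$ as follows.

* For $SL_n^\epsilon(q)$, put $d=\operatorname{ord}_p(\epsilon q)$ and $m=\max(2,d)$, and take $x\in SL_m^\epsilon(q)$.
* For symplectic and orthogonal groups, put $d=\operatorname{ord}_p(q)$ and $m=\operatorname{lcm}(2,d)$. The space $[V,x]$ is nondegenerate, and it is hyperbolic if $d$ is odd.
* As an exception, if $G=\Omega_n^+(q)$ and $d=2$, let $x$ act nontrivially on two perpendicular anisotropic planes, so that $m=4$.

In every case $[V,x]\not\le U_0$. Apart from the exceptional choice, $m\le p-1$. Suppose that $x$ normalises $Y$. Then (I) or (II) holds with $t=p$.

In case (I), $m\ge e$, and $p$ divides $q^e-\epsilon$ or $q^{e/2}+1$, according to the type of $G$. Thus $d\mid e$, and $d$ is even in the symplectic and orthogonal cases. It follows that $m=d=e$. Then $p\in R$, a contradiction.

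In case (II), $p\mid e$ and $m\ge(e/p)(p-1)$. For linear and unitary groups this forces $e=p$ and $m=p-1$. For the other groups $e\ge2p$, which forces $m=4$, $p=3$ and $e=6$.

So Lemma 2.2 detects $p$, except possibly in the following cases, which we treat in turn.

**(A) $p\ge5$, $d=p-1$, and $G=SL_p^\epsilon(q)$ or $SU_{p+1}(q)$.**

Suppose first that $S\ne U_5(2),U_6(2)$. By Zsigmondy's theorem there is a prime $s$ with $\operatorname{ord}_s(\epsilon q)=p-2$, and $s\ge2p-3$. We claim that $G$ has no $\{p,s\}$-subgroup $H$ of order divisible by $ps$.

Suppose otherwise. Let $A$ be a minimal normal subgroup of $H$. Write $\{p,s\}=\{t,t'\}$, where $A$ is a $t$-group, and take $g\in H$ of order $t'$. Consider the nontrivial characters of $[A,g]$ occurring in $V\otimes\overline F$. They are permuted by $g$ in orbits of length $t'$, and by $\chi\mapsto\chi^{\epsilon q}$ in orbits of length $\operatorname{ord}_t(\epsilon q)$. So their number is divisible by $s(p-1)$ or by $p(p-2)$. Both numbers exceed $n$. Hence $[A,g]=1$, and $G$ has an element of order $ps$.

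The eigenvalues of this element are permuted by $\lambda\mapsto\lambda^{\epsilon q}$. Some orbit has length divisible by $p-1$, and some orbit has length divisible by $p-2$. Thus $n\ge2p-3>p+1$, a contradiction.

For $U_6(2)$, where $p=5$, the same argument works with $s=7$, since $\operatorname{ord}_7(-2)=6$.

For $U_5(2)$, the maximal subgroups of order divisible by $5$ are $3\times U_4(2)$, $2^{4+4}{:}(3\times A_5)$, $3^4{:}S_5$ and $L_2(11)$ [At]. By Lemma 2.1 and Section 5.1, none of $U_4(2)$, $S_5$, $L_2(11)$ has a $\{3,5\}$-subgroup of order divisible by $15$. Hence elements of orders $5$ and $9$ in $U_5(2)$ are separated.

**(B) $p=3$ and $G=SU_4(q)$.**

Take $x\in SU_2(q)\times SU_2(q)$ with eigenvalues $\omega,\omega,\omega^{-1},\omega^{-1}$, where $\omega\in F$ has order $3$. In case (I), $x$ would have an eigenvalue of multiplicity $3$. In case (II), it would have eigenvalue $1$. So Lemma 2.2 applies.

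**(C) $p=3$ and $G=\Omega_8^+(q)$ with $q\equiv2\pmod3$.**

Take instead $y$ of prime order $r$ with $\operatorname{ord}_r(q)=3$. The Sylow $r$-subgroups are cyclic and $r\ge7$, so $y$ is $3$-rigid by Lemma 2.3(c). Its centraliser lies in the $3'$-group $GL_1(q^3)\times O_2^+(q)$. There are elements of order $3$ with commutator spaces of dimensions $2$ and $4$, so Lemma 2.2(c) applies.

**(D) $p=3$ and $G=SL_3^\epsilon(q)$.**

There are three subcases.

*(D1) $9\mid q^2-1$.* Take $x$ of order $9$ in a natural $SL_2^\epsilon(q)$. It fixes a nonzero vector of $U=V$, and $9\nmid e$. So neither (I) nor (II) can hold, and Lemma 2.2 applies.

*(D2) $(q-\epsilon)_3=3$.* Here $|S|_3=9$, so elements of prime order at least $5$ are $3$-rigid in $S$.

Suppose that an odd prime $r$ divides $q+\epsilon$. Then $r\ge5$, the Sylow $r$-subgroups are cyclic, and a subgroup of order $r$ has normaliser of order $2(q^2-1)/3$ in $S$. This is prime to $3$, so Lemma 2.2 applies. We may therefore assume that $q+\epsilon$ is a power of $2$, whence $\ell\ge5$.

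Let $\epsilon=-1$, and suppose that $H\le S$ is a $\{3,\ell\}$-subgroup of order divisible by $3\ell$. The Borel subgroups have order prime to $3$, so $O_\ell(H)=1$. Then $O_3(H)$ contains its centraliser in $H$, contrary to rigidity. So $3$ is detected.

Let $\epsilon=1$. Then $q\ge7$ is a Mersenne prime, and the cyclic torus of order $(q^2-1)/3$ contains a $2$-element of order $2(q+1)\ge16$. Let $H\le S$ be a $\{2,3\}$-subgroup containing an element of this order. By [BHR, Tables 8.3 and 8.4], the nonparabolic maximal subgroups of $S$ are among $PGL_2(q)$, $3^2{:}Q_8$, $L_2(7)$, $A_6$, and torus normalisers of orders $2(q-1)^2$ and $q^2+q+1$. None contains such an element.

So $H$ lies in a maximal parabolic subgroup. This maps onto $PGL_2(q)$ with kernel of order $q^2(q-1)/3$, which is divisible by neither $3$ nor $4$. The image of $H$ contains an element of order $q+1\ge8$, so it is a $2$-group by Dickson's theorem. Hence $3\nmid|H|$, and $3$ is detected.

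*(D3) $(q+\epsilon)_3=3$.* Here $|S|_3=3$. If $S\notin\mathcal E_3$, then $\epsilon=1$ and $\ell\ge5$. The regular unipotent elements form an $\operatorname{Aut}(S)$-invariant set. Suppose that one of them, $u$, lies in a $\{3,\ell\}$-subgroup $H$ of order divisible by $3$.

Since $u$ centralises $O_3(H)$ and $C_S(u)$ is an $\ell$-group, $O_3(H)=1$. So $O_\ell(H)\ne1$, and $H$ lies in a maximal parabolic subgroup. The nonidentity elements of its unipotent radical are transvections, so $u$ is not among them. The image of $H$ in $PGL_2(q)$ thus has odd order divisible by $3\ell$. As $3\mid q+1$, this contradicts Section 3.

## 6. Exceptional groups

Let $S={}^2B_2(q)$, and take primes $r\mid q^2+1$ and $s\mid q-1$. The Sylow $r$-subgroups are cyclic, and a subgroup of order $r$ has normaliser of order dividing $4(q^2+1)$. Elements of order $r$ are $s$-rigid by Lemma 2.3(b) with $n=4$. So every odd prime divisor of $|S|$ is detected.

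We postpone ${}^2F_4(2)'$ to Section 7. For the other groups we use the following table. For $G_2(q)$, take $\epsilon=-1$ if $q\equiv1\pmod3$, and $\epsilon=1$ otherwise. For $E_7(q)$ either sign is allowed.

| $S$ | $M$ | $k$ | $h$ | $n$ | $M_0$ |
|---|---|---|---|---|---|
| ${}^2G_2(q)$, $q\ge27$ | $q^2-q+1$ | 6 | 6 | 7 | $7$ |
| $G_2(q)$, $q\ge3$ | $q^2+\epsilon q+1$ | 6 | 6 | 7 | $7$ |
| ${}^3D_4(q)$ | $q^4-q^2+1$ | 4 | 12 | 8 | $1$ |
| $F_4(q)$; ${}^2F_4(q)$ with $q\ge8$ | $q^4-q^2+1$ | 12 | 12 | 26 | $13$ |
| $E_6^\epsilon(q)$ | $(q^6+\epsilon q^3+1)/\gcd(3,q-\epsilon)$ | 9 | 18 | 27 | $19$ |
| $E_7(q)$ | $(q^6+\epsilon q^3+1)/\gcd(3,q-\epsilon)$ | 18 | 18 | 56 | $19\cdot37$ |
| $E_8(q)$ | $q^8-q^4+1$ | 24 | 24 | 248 | $73\cdot97\cdot193\cdot241$ |

Here $S$, or a central extension of $S$ by a group of order at most $3$, has a faithful module of dimension $n$ in characteristic $\ell$. The number $M_0$ is the product of the primes $r\le n+1$ with $r\equiv1\pmod h$.

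The following facts on maximal tori are standard; see [MT, Chapter 25] and [BPS]. Let $r$ be a prime dividing $M$, and let $Y\le S$ have order $r$.

* We have $r\equiv1\pmod h$, the Sylow $r$-subgroups are cyclic, and $|N_S(Y):C_S(Y)|=k$.
* If $S\ne E_7(q)$, then $|C_S(Y)|$ divides $M$. If $S=E_7(q)$, then
$$|C_S(Y)|=c_\epsilon:=(q^6+\epsilon q^3+1)(q-\epsilon)/\gcd(2,q-1).$$
* The prime $r$ divides the order of no proper parabolic subgroup, unless $S=E_7(q)$ and $\epsilon=1$.

We also use the following standard information on elements of small order; see [GLS, Chapters 3 and 4].

* The groups $G_2(q)$, ${}^3D_4(q)$ and $E_7(q)$ contain elements of order $8$.
* The groups ${}^2F_4(q)$, $F_4(q)$ and $E_8(q)$ have at least two classes of involutions.
* The groups ${}^2G_2(q)$ contain elements of order $9$.
* The groups $G_2(q)$, $F_4(q)$, $E_6^\epsilon(q)$, $E_7(q)$ and $E_8(q)$ have at least two classes of subgroups of order $3$.

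So one of the three alternatives in Lemma 2.2(c) holds for every prime $p$ dividing $|S|$, unless $(S,p)$ is $({}^2G_2(q),2)$ or $({}^2F_4(q),3)$. In the first case $S\in\mathcal E_2$, and the second is treated in Section 6.3. We exclude both until then.

### 6.1. The prime $\ell$

Take $\epsilon=-1$ for $E_7(q)$. Every element of prime order $r\mid M$ is $\ell$-rigid by the Borel–Tits theorem. So Lemma 2.2(c) detects $\ell$, and by symmetry it detects every prime dividing $M$.

### 6.2. The primes $p\ne\ell$

If $S\ne E_7(q)$, we may now assume that $p\nmid M$.

If $S=E_7(q)$, then $c_1$ and $c_{-1}$ are coprime, since they divide $(q^9\mp1)/\gcd(2,q-1)$. For $q\ge4$, choose $\epsilon$ with $p\nmid c_\epsilon$. For $q=2,3$, choose $\epsilon=1$. Then $c_1=M$ is the prime $73$ or $757$, and it suffices to treat $p\ne M$, since symmetry then detects $M$.

In all cases $p\nmid|C_S(Y)|$, so we need only find a $p$-rigid $r$-element with $r\mid M$. By Lemma 2.3(a), it suffices that $M$ have a prime power divisor $r^b$ with $\varphi(r^b)>n$. In each row, $\varphi(r^2)>n$ for every prime $r\equiv1\pmod h$. So such a divisor exists unless $M\mid M_0$.

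Outside the last row, comparing sizes shows that $M\mid M_0$ only for $F_4(2)$ and ${}^2E_6(2)$. Their odd primes are treated in Section 7.

For $E_8(q)$ with $q\ge13$ we have $M>M_0=329358553$. For $q=3,4,5,7,8,9,11$ the values of $M$ are
$$6481,\quad 65281,\quad 390001,\quad 5762401,\quad 16773121,\quad 43040161,\quad 214344241.$$
None divides $M_0$, since products of two of its prime factors lie in $[7081,46513]$, and products of three lie in $[1366633,4511761]$. For $E_8(2)$, the prime $p$ is odd and the $248$-dimensional module is self-dual. So an element of order $M=241$ is $p$-rigid by Lemma 2.3(c).

### 6.3. The prime $3$ in ${}^2F_4(q)$, $q\ge8$

Let $r$ be a prime dividing $q-1$, so that $r\ge7$. We use three facts from [Sh, Ma].

* A Sylow $r$-subgroup $T$ is abelian, and $N_S(T)/C_S(T)$ is dihedral of order $16$.
* There is an element $y$ of order $r$ with $C_S(y)\cong C_{q-1}\times{}^2B_2(q)$, which is a $3'$-group.
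* A Sylow $3$-subgroup lies in $SU_3(q)$, so it has rank at most $2$.

Suppose that a $\{3,r\}$-subgroup $H$ of order divisible by $3$ contains $y^\alpha$, where $\alpha\in\operatorname{Aut}(S)$. By the first fact and the Frattini argument, $N_S(A)/C_S(A)$ is a $2$-group for every $r$-subgroup $A$. Burnside's transfer theorem therefore shows that $H$ has a normal Sylow $3$-subgroup $P$. Then $y^\alpha$ centralises $\Omega_1(Z(P))$, which has order $3$ or $9$. This contradicts the second fact. So $3$ is detected.

## 7. Sporadic groups and the remaining small groups

Orders, conjugacy classes and maximal subgroups in this section are taken from [At] and [Wi, Chapter 5]. In each row below, an element $y$ of order $r$ generates a self-centralising Sylow subgroup, with normaliser $r{:}k$. For $F_4(2)$ and ${}^2E_6(2)$ we need only consider odd primes.

| $S$ | $r$ | $k$ | extra pair |
|---|---|---|---|
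| $M_{11}$, $M_{12}$ | 11 | 5 | $(5,3)$ |
| $M_{22}$, $HS$, $McL$ | 11 | 5 | $(5,7)$ |
| $J_1$, $O'N$ | 11 | 10 | $(5,19)$ |
| $M_{23}$, $M_{24}$, $Co_3$, $Co_2$ | 23 | 11 | $(11,7)$ |
| $Co_1$ | 23 | 11 | $(11,13)$ |
| $J_2$, $Sp_6(2)$, $\Omega_8^+(2)$ | 7 | 6 | |
| $Suz$, $Fi_{22}$, ${}^2F_4(2)'$ | 13 | 6 | |
| $He$, $F_4(2)$ | 17 | 8 | |
| $Fi_{23}$ | 17 | 16 | |
| $J_3$, $HN$, ${}^2E_6(2)$ | 19 | 9 | |
| $Th$ | 19 | 18 | |
| $Ru$ | 29 | 14 | $(7,13)$ |
| $Fi_{24}'$ | 29 | 14 | $(7,17)$ |
| $J_4$ | 29 | 28 | $(7,37)$ |
| $L_6(2)$ | 31 | 5 | $(5,7)$ |
| $\mathbb B$ | 47 | 23 | $(23,31)$ |
| $\mathbb M$ | 59 | 29 | $(29,71)$ |
| $Ly$ | 67 | 22 | $(11,37)$ |

Each extra pair satisfies all the hypotheses of Lemma 2.1, so its first prime is detected. Let $p$ be a prime divisor of $|S|$, different from that prime and from $r$, with $S\notin\mathcal E_p$. If $p\mid k$, then $p\le3$, and $S$ has at least two classes of subgroups of order $p$ or an element of order $pk_p$. By Lemma 2.2(c), it therefore suffices to show that $y$ is $p$-rigid. Any one such $p$ also detects $r$.

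The inequality $\operatorname{ord}_r(p)>\log_p|S|_p$ of Lemma 2.1 proves rigidity in all cases but those in (a)–(d) below.

**(a)** In the following cases we list the maximal subgroups of order divisible by $r$.

| $S$ | $p$ | maximal subgroups |
|---|---|---|
| $McL$ | 3 | $M_{11}$, $M_{22}$ |
| $Suz$ | 2, 3 | $G_2(4)$, $L_3(3){:}2$, $L_2(25)$ |
| $J_2$ | 2 | $U_3(3)$, $L_3(2){:}2$ |
| $He$ | 2 | $Sp_4(4){:}2$ |
| $Co_2$ | 2 | $M_{23}$ |
| $Fi_{22}$ | 2 | $\Omega_7(3)$, ${}^2F_4(2)'$ |
| $Fi_{23}$ | 2 | $Sp_8(2)$, $Sp_4(4){:}4$ |
| $\mathbb B$ | 2 | $47{:}23$ |

In the socle of each listed subgroup, $y$ is $p$-rigid by Lemma 2.1, Lemma 2.3(a) or the Borel–Tits theorem. Since $y$ lies in the socle, coprime action shows that it is $p$-rigid in the whole subgroup. Hence it is $p$-rigid in $S$.

**(b) $S=Fi_{22}$ and $p=3$.** The maximal subgroups of order divisible by $11$ are $2\cdot U_6(2)$, $2^{10}{:}M_{22}$ and $M_{12}$. In each of $U_6(2)$, $M_{22}$ and $M_{12}$, an element of order $11$ is $3$-rigid by Lemma 2.3(a) or Lemma 2.1, and the Sylow $11$-normaliser is $11{:}5$. So $S$ has no $\{3,11\}$-subgroup of order divisible by $33$.

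**(c) $S=Co_1$ and $p=2$.** The maximal subgroups of order divisible by $23$ are $Co_2$, $Co_3$ and $2^{11}{:}M_{24}$. By the cases already treated, none of $Co_2$, $Co_3$, $M_{24}$ has a $\{2,23\}$-subgroup of order divisible by $46$. So elements of orders $4$ and $23$ in $S$ are separated.

**(d) $S=L_6(2)$, $Sp_6(2)$ or $\Omega_8^+(2)$, and $p=2$.** Let $H$ be a $\{2,r\}$-subgroup of order divisible by $r$. If $O_2(H)=1$, then $H\le r{:}k$. Otherwise $H$ lies in a parabolic subgroup $2^5{:}L_5(2)$, $2^6{:}L_3(2)$ or $2^6{:}L_4(2)$, respectively. Apply the same dichotomy in the Levi factor. The image of $H$ has odd order in the first two cases, and lies in $2^3{:}7$ in the third. Thus $H$ has no element of order $8$. Since $S$ has such elements, $2$ is detected.

By the classification, we have proved that every prime divisor $p$ of $|S|$ is detected whenever $S\notin\mathcal E_p$.

## 8. The groups in $\mathcal E_p$ satisfy $(H_p)$

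We show that for each $p$-element $x$ and each $r$-element $y$ of $S\in\mathcal E_p$, some solvable subgroup contains conjugates of both. By Sylow's theorem we may assume that $r\ne p$. Passing to a Hall $\{p,r\}$-subgroup then shows that $p$ is not detected, which completes the proof of Theorem 4. The subgroups used below are described in [At, Hu, Wi].

### 8.1. The prime $2$

In the groups $L_2(q)\in\mathcal E_2$, ${}^2G_2(q)$ and $J_1$, the nontrivial $2$-elements form a single class of involutions. So it suffices to put $y$ in a solvable subgroup of even order.

* In $L_2(q)$, a semisimple element lies in a dihedral group. For $q\equiv5\pmod8$ the Borel subgroups have even order. For $q=3^f$ with $f$ odd, all subgroups of order $3$ are conjugate and lie in copies of $A_4$.
* In ${}^2G_2(q)$, each Sylow subgroup of odd order lies in a Borel subgroup, in $(2^2\times D_{(q+1)/2}){:}3$, or in $(q\pm\sqrt{3q}+1){:}6$.
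* In $J_1$, each Sylow subgroup of odd order lies in $D_6\times D_{10}$, $7{:}6$, $11{:}10$ or $19{:}6$.

In ${}^2B_2(q)$, all cyclic subgroups of order $4$ are conjugate, and every $2$-element lies in one. Every element of odd order lies in a Borel subgroup or in $(q\pm\sqrt{2q}+1){:}4$. These subgroups are solvable and contain elements of order $4$.

The group $U_4(2)\cong\Omega_5(3)\cong PSp_4(3)$ has four classes of nontrivial $2$-elements: two of order $4$, and the two distinct classes of their squares. So a collection of subgroups meets all four classes if it contains two elements of order $4$ with nonconjugate squares.

For $r=5$, take the monomial subgroup $2^4{:}D_{10}<2^4{:}A_5<\Omega_5(3)$. It contains elements lying over a double transposition whose squares have $(-1)$-eigenspaces of dimensions $2$ and $4$.

For $r=3$, take the two maximal parabolic subgroups of $PSp_4(3)$. Both are solvable and contain a Sylow $3$-subgroup. In $Sp_4(3)$, one Levi subgroup contains an element with eigenvalues $i,-i,1,1$, where $i^2=-1$. The other, $GL_2(3)$, contains an element of order $8$. Their images in $S$ have order $4$. The square of the first image lifts to an involution, and the square of the second lifts to an element of order $4$. So these squares are not conjugate.

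### 8.2. The prime $3$

In every $S\in\mathcal E_3$, all nontrivial $3$-elements have order $3$ and generate conjugate subgroups. So it suffices to put $y$ in a solvable subgroup of order divisible by $3$.

Let $S=L_3^\epsilon(q)\in\mathcal E_3$. A semisimple element lies in one of the subgroups $(q-\epsilon)^2{:}S_3$, $C_{q^2-1}$ or $(q^2+\epsilon q+1){:}3$, each of which has order divisible by $3$. In the unitary case, a unipotent element lies in a Borel subgroup, whose order is divisible by $3$. In the linear case, $q$ is even and both classes of nontrivial unipotent elements meet $S_4<L_3(2)\le S$.

In ${}^2F_4(2)'$, the solvable subgroups $2^2.[2^8].S_3$, $5^2{:}4A_4$ and $13{:}6$ contain Sylow subgroups for the primes $2$, $5$ and $13$, respectively.

This proves Theorem 4. ∎

## 9. Proofs of Theorems 1–3

A $p$-solvable group has a Hall $\{p,r\}$-subgroup for every prime $r$ [Go, Theorem 6.3.5]. By Sylow's theorem, this subgroup contains a conjugate of each $p$-element and of each $r$-element. This has two consequences.

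1. Every $p$-solvable group satisfies $(H_p)$.
2. If a $p$-element $x$ and an $r$-element $y$ of a simple group $S$ are separated, then $\langle x,y^\beta\rangle$ is not $p$-solvable for any $\beta\in\operatorname{Aut}(S)$.

**Proof of Theorems 1 and 2.** Let $p$ be any prime and let $G$ satisfy $(H_p^*)$. Suppose that $G$ has a nonabelian composition factor $S\notin\mathcal E_p$ of order divisible by $p$. By Theorem 4 there is a separated pair in $S$, consisting of a $p$-element $x$ and an $r$-element $y$.

A maximal series of characteristic subgroups of $G$ has a factor $K/L\cong S^t$. Lift $(x,\dots,x)$ to a $p$-element $\tilde x\in K$, and lift $(y,\dots,y)$ to an $r$-element $\tilde y\in K$. For any $\alpha\in\operatorname{Aut}(G)$, the subgroup $\langle\tilde x,\tilde y^\alpha\rangle$ lies in $K$. Its image in the first factor of $S^t$ is $\langle x,y^\beta\rangle$ for some $\beta\in\operatorname{Aut}(S)$. By consequence 2 it is not $p$-solvable, contrary to $(H_p^*)$.

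So every nonabelian composition factor of order divisible by $p$ lies in $\mathcal E_p$. For $p\ge5$ this says that $G$ is $p$-solvable. The converse assertions are consequence 1 and Section 8. ∎

**Proof of Theorem 3.** Solvable groups satisfy every $(H_p)$. Conversely, let $G$ satisfy $(H_2)$, $(H_3)$ and $(H_5)$, and suppose that $S$ is a nonabelian composition factor. Then $S\in\mathcal E_2$ and $5\nmid|S|$. So $S$ is not a Suzuki group, and hence $3$ divides $|S|$. Thus $S\in\mathcal E_2\cap\mathcal E_3=\varnothing$, a contradiction.

Now let $\pi$ be a finite set of primes not containing $\{2,3,5\}$. Condition $(H_p)$ holds trivially in a group of order prime to $p$. So it suffices to find a simple group $S$ which lies in $\mathcal E_p$ for every $p\in\pi$ dividing $|S|$. Let $f\ge7$ be a prime larger than every member of $\pi$.

* If $5\notin\pi$, take $S={}^2B_2(2^f)\in\mathcal E_2$. Every prime divisor of $|S|$ other than $2$ and $5$ is congruent to $1$ modulo $f$, so it lies outside $\pi$.
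* If $3\notin\pi$, take $S=L_2(2^f)\in\mathcal E_2$. Every prime divisor of $|S|$ other than $2$ and $3$ is congruent to $1$ modulo $f$.
* If $2\notin\pi$, use Dirichlet's theorem to choose a prime $q$ with $q\equiv4\pmod9$ and $q\equiv2\pmod s$ for all $s\in\pi\setminus\{3\}$. Take $S=U_3(q)\in\mathcal E_3$. For each such $s$,
$$|S|=q^3(q^2-1)(q^3+1)\equiv216\not\equiv0\pmod s.$$

In each case $S$ is nonsolvable and satisfies $(H_p)$ for all $p\in\pi$. ∎

Finally, "prime power order" cannot be replaced by "prime order" in these criteria. Every finite group is a quotient of a finite group in which all elements of prime order lie in an abelian normal subgroup [GT, Section 4].
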